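\documentclass[a4paper,12pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\e}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\conv}{\operatorname{conv}}

\title{{\bf Exact values and sharp bounds in the quantitative Doignon--Bell--Scarf theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
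For $n\ge1$ and $k\ge0$, the quantitative Helly number $c(n,k)$ is the
least $N$ with the following property: a system of linear inequalities in
$n$ variables with exactly $k$ integer solutions always has a subsystem of
at most $N$ inequalities with the same integer solutions.
The theorem of Doignon, Bell and Scarf says that $c(n,0)=2^n$, and a formula
valid for all large $n$ was known only for $k\le4$.
We \emph{determine} $c(n,k)$ for every $k\ge2$ and every $n\ge k-1$ by proving
$c(n,k)=2^{n+1}+\binom k3-k$.
In the same range, this is the largest number of vertices of a lattice
polytope in $\R^n$ with exactly $k$ other lattice points.
We also show that $c(n,k)-2^{n+1}$ has order $k^3$ throughout the range
$5\le k\le2^{n/3}$, and that, for $k\ge2$, one has $c(n,k)\sim2^{n+1}$
if and only if $k=o(2^{n/3})$.
For all $n$ and $k$, we obtain $c(n,k)\le2^{n+1}+4^{n/3}k$.
The coefficient of $k$ is exponentially smaller than in the previous linear
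bounds, and it is optimal up to an absolute factor.
\end{abstract}

\section{Introduction}

Throughout, $n\ge1$ and $k\ge0$ are integers and $[n]=\{1,\ldots,n\}$.
The standard basis of $\Z^n$ is $\e_1,\ldots,\e_n$, and
$\one_J=\sum_{j\in J}\e_j$ for $J\subseteq[n]$.
A \emph{lattice point} is a point of $\Z^n$, and a \emph{lattice polytope}
is the convex hull $\conv(X)$ of a finite nonempty set $X\subseteq\Z^n$.
Consider a finite system
\begin{equation}\label{eq:system}
 f_j(\x)\le b_j,\qquad j\in[m],
\end{equation}
where the $f_j$ are real linear forms on $\R^n$ and the $b_j$ are real numbers.
The classical theorem of Doignon~\cite{D73}, Bell~\cite{B77} and
Scarf~\cite{S77} is the integer counterpart of Helly's theorem.
It states that if \eqref{eq:system} has no solution in $\Z^n$, then neither
does some subsystem of at most $2^n$ inequalities, and that $2^n$ cannot be lowered.

Aliev, Bassett, De Loera and Louveaux~\cite{ABDL17} extended this theorem to
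feasible systems and applied it to finding the best few solutions of an
integer program.
Let $c(n,k)$ be the least $N$ such that every system~\eqref{eq:system} with
exactly $k$ integer solutions has a subsystem of at most $N$ inequalities
with the same integer solutions.
They proved $c(n,k)\le\lceil2(k+1)/3\rceil(2^n-2)+2$.
Chestnut, Hildebrand and Zenklusen~\cite{CHZ18} gave an upper bound of the form
$o(k)2^n$ as $k\to\infty$.
Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge~\cite{AGPSW17} proved
\begin{equation}\label{eq:old-bound}
 c(n,k)\le\left\lfloor\frac{k+1}2\right\rfloor(2^n-2)+2^n,
\end{equation}
and showed that $c(n,k)$ has order $k^{(n-1)/(n+1)}$ when $n$ is fixed and $k\to\infty$.

Much less is known when $k$ is fixed and the dimension grows.
For $n\ge2$, the papers~\cite{ABDL17,CHZ18,AGPSW17} give
\begin{equation}\label{eq:known}
 c(n,1)=c(n,2)=c(n,3)=2^{n+1}-2
 \quad\text{and}\quad c(n,4)=2^{n+1}.
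\end{equation}
To our knowledge, even the leading term of $c(n,k)$ as $n\to\infty$ was
unknown for every $k\ge5$. It was also unknown whether the coefficient of
$2^n$ has to grow with $k$, as it does in the upper bounds above.

We settle this problem by adapting an idea from zero-sum theory.
Li, Ling, Sun and Zhu~\cite{LLSZ26} recently disproved a conjecture of
Z.-W.~Sun by means of the polytope
\begin{equation}\label{eq:Pn}
 P_n=\conv([0,1]^n\cup[-1,0]^n),\quad\text{with vertex set}\quad
 V_n=\{\pm\one_J:~\varnothing\ne J\subseteq[n]\}.
\end{equation}
Its only other lattice point is $\zero$, and it attains Nill's
bound~\cite[Corollary~6.3]{N05} for the number of vertices of such polytopes.
The idea of \cite[Lemma~2.1]{LLSZ26} is that a congruence makes an average of
vertices integral, and an integral average of vertices that are not all
equal must be $\zero$.
We replace the origin by a set of $k$ permitted averages.

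We say that a finite nonempty set $S$ \emph{represents} a point $\z$ if $\z$
is a convex combination of the points of $S$ with all coefficients positive.
A pair $(X,K)$ of finite sets $K\subseteq X\subseteq\Z^n$ is called
\emph{rigid} if
\begin{equation}\label{eq:rigid}
 S\subseteq X\text{ represents }\z\in\Z^n\setminus K
 \ \Longrightarrow\ S=\{\z\}.
\end{equation}
Equivalently, $X=\conv(X)\cap\Z^n$ and each point of $X\setminus K$ is a
vertex of $\conv(X)$.
In these terms, the property of $P_n$ used in~\cite{LLSZ26} is that
$(V_n\cup\{\zero\},\{\zero\})$ is rigid.

The first theorem gives the exact value of $c(n,k)$ in all dimensions
$n\ge k-1$, together with two geometric forms of the result.

\begin{theorem}\label{thm:exact}
Let $n\ge1$ and $k\ge2$, and put
$$
 h(n,k)=2^{n+1}+\binom k3-k.
$$
\begin{enumerate}
\item[(i)] We have $c(n,k)\le h(n,k)$, with equality whenever $n\ge k-1$.
\item[(ii)] A lattice polytope in $\R^n$ with exactly $k$ lattice points
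other than its vertices has at most $h(n,k)$ vertices.
This bound is attained whenever $n\ge k-1$.
\item[(iii)] Let $\mathcal F$ be a finite nonempty family of convex sets in $\R^n$.
If any $h(n,k)$ or fewer members of $\mathcal F$ have more than $k$ lattice
points in common, then all members of $\mathcal F$ have more than $k$ lattice
points in common.
The number $h(n,k)$ cannot be lowered when $n\ge k-1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:exact}
Theorem~\ref{thm:exact} is related to the earlier work as follows.
\begin{itemize}
\item For $k=2,3,4$, the formula agrees with~\eqref{eq:known}.
The first new values are
$$
 c(n,5)=2^{n+1}+5,\qquad c(n,6)=2^{n+1}+14,\qquad c(n,7)=2^{n+1}+28,
$$
for $n\ge4$, $n\ge5$ and $n\ge6$, respectively.
For every fixed $k\ge2$, the ratio $c(n,k)/2^n$ tends to $2$, whereas
\eqref{eq:old-bound} allows a ratio of about $k/2$.

\item Taking the midpoint of two lattice points congruent modulo $2$ is the
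classical argument in this subject.
Our upper bound uses three such points, and recovers them from their midpoints
through the identity $2\x=(\x+\y)+(\x+\z)-(\y+\z)$.
This identity is applied to three congruent terms in the proof of
\cite[Theorem~1.2(ii)]{LLSZ26}.
Our extremal polytopes are built from $P_n$ by changing its vertices in a
coordinate subspace of dimension $k-1$.
\end{itemize}
\end{remark}

The second theorem shows that the cubic term has the correct order even when
$k$ is exponentially large in $n$. It also locates the point at which the
leading term $2^{n+1}$ ceases to be correct.

\begin{theorem}\label{thm:cubic}
The number $c(n,k)$ has the following properties.
\begin{enumerate}
\item[(i)] For $n\ge9$ and $k\ge43$, we have
$c(n,k)\ge2^{n+1}+\min\{k^3/2592,\ 2^n/6\}$.
\item[(ii)] For $5\le k\le2^{n/3}$, we have
$k^3/15000\le c(n,k)-2^{n+1}\le k^3/6$.
\item[(iii)] Let $k=k(n)\ge2$ and $n\to\infty$. Then $c(n,k)/2^{n+1}\to1$
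if and only if $k/2^{n/3}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:cubic}
The polytopes behind Theorem~\ref{thm:cubic}(i) are obtained from a product
of three copies of the polytope~\eqref{eq:Pn} by keeping half of its vertices.
We have not tried to optimize the numerical constants.
\end{remark}

The third theorem places no restriction on $k$ and gives the best linear
bound up to an absolute factor.

\begin{theorem}\label{thm:linear}
For all $n\ge1$ and $k\ge0$, we have
$$
 c(n,k)\le2^{n+1}+(4^{n/3}-1)k.
$$
Moreover, for every $n\ge9$,
$$
 \frac{4^{n/3}}{54}\le\sup_{k\ge1}\frac{c(n,k)-2^{n+1}}k\le4^{n/3}.
$$
\end{theorem}

\begin{remark}\label{rem:linear}
The coefficient of $k$ in~\eqref{eq:old-bound} is about $2^{n-1}$, so
Theorem~\ref{thm:linear} reduces it by a factor of order $2^{n/3}$.
For fixed $n$ and sufficiently large $k$, the sublinear bounds
of~\cite{CHZ18,AGPSW17} remain stronger.
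\end{remark}

Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, which also
contains the counting and extension lemmas needed later.
Theorems~\ref{thm:cubic} and~\ref{thm:linear} are proved in
Sections~\ref{sec:cubic} and~\ref{sec:linear}, respectively.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Two elementary facts will be used to verify rigidity.
Suppose that $S\subseteq\Z^n$ represents $\z\in\Z^n$, and let $f$ be a linear form.
\begin{enumerate}
\item[(F1)] If $f(\x)\le f(\z)$ for all $\x\in S$, then $f(\x)=f(\z)$ for all $\x\in S$.
\item[(F2)] If $f$ has integer coefficients and $f(S)\subseteq\{u,u+1\}$ for
some $u\in\Z$, then $f$ is constant on $S$.
\end{enumerate}
Fact (F1) holds because the coefficients of the convex combination are positive.
In (F2), the integer $f(\z)$ equals $u$ or $u+1$, so (F1) applies to $-f$ or to $f$.
In particular, $S=\{\z\}$ whenever $S\subseteq\{0,1\}^n$ or $S\subseteq\{-1,0\}^n$.

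\subsection{Rigid pairs and an upper bound on $c(n,k)$}

The next lemma restates the description of $c(n,k)$ by lattice polytopes
obtained in~\cite{AGPSW17}. The argument goes back to Bell and Scarf, and we
give it to keep the paper self-contained.

\begin{lemma}\label{lem:reduction}
The number $c(n,k)$ is the supremum of $|X\setminus K|$ over all rigid pairs
$(X,K)$ in $\Z^n$ with $|K|=k$.
\end{lemma}
\begin{proof}
Let $(X,K)$ be rigid with $|K|=k$ and $X\ne K$.
Take a finite system of inequalities defining $\conv(X)$.
For each vertex $\bv\in X\setminus K$, add an inequality that is violated by
$\bv$ and satisfied by $X\setminus\{\bv\}$.
The set of integer solutions of the resulting system is $K$.
Any subsystem omitting the inequality added for $\bv$ has $\bv$ as a solution.
Hence, $c(n,k)\ge|X\setminus K|$.

For the reverse inequality, suppose that \eqref{eq:system} has a set $K$ of
exactly $k$ integer solutions, and that no proper subsystem has the same
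integer solutions. It suffices to find a rigid pair $(X,K)$ with $|X\setminus K|=m$.
For each $j\in[m]$, choose $\bv_j\in\Z^n$ violating only the $j$th inequality, and let
$$
 Y=\conv(K\cup\{\bv_1,\ldots,\bv_m\})\cap\Z^n.
$$
The set $Y$ is finite. By slightly increasing $b_j$ and then perturbing $f_j$,
we may assume that each $f_j$ is injective on $Y$, without changing which
points of $Y$ satisfy which inequalities.
Now increase the $b_j$ so as to maximize the number of pairs
$(j,\y)\in[m]\times Y$ with $f_j(\y)\le b_j$, subject to the condition that
the set of solutions in $Y$ remains $K$.

The $j$th inequality is still violated by $\bv_j$.
Among the points of $Y$ violating it, let $\y_j$ be the one with the smallest value of $f_j$.
If $b_j$ is raised to $f_j(\y_j)$, then $\y_j$ is the only further point of
$Y$ that satisfies this inequality. By maximality, $\y_j$ must then become a solution.
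Thus, $\y_j$ violates only the $j$th inequality.
In particular, the points $\y_1,\ldots,\y_m$ are distinct, and $\y_j$ is the
unique maximizer of $f_j$ on $X=K\cup\{\y_1,\ldots,\y_m\}$.

Let $S\subseteq X$ represent $\z\in\Z^n\setminus K$.
Then $\z\in Y\setminus K$, so $\z$ violates some inequality, say the $j$th.
This gives $f_j(\z)\ge f_j(\y_j)$, and (F1) yields $S=\{\y_j\}=\{\z\}$.
Therefore, $(X,K)$ is rigid and $|X\setminus K|=m$.
\end{proof}

Counting pairs of congruent points bounds the size of each residue class
modulo $2$ separately. Counting triples gives one bound for all classes together.

\begin{lemma}\label{lem:triples}
Let $(X,K)$ be a rigid pair in $\Z^n$ with $|K|=k$, and let
$m_1,\ldots,m_{2^n}$ be the numbers of points of $X$ in the cosets of $2\Z^n$. Then
\begin{equation}\label{eq:triples}
 \sum_{i=1}^{2^n}\binom{m_i}3\le\binom k3.
\end{equation}
Consequently, $c(n,k)\le2^{n+1}+\binom k3-k$ for all $n\ge1$ and $k\ge0$.
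\end{lemma}
\begin{proof}
Let $\x,\y,\z$ be distinct points of $X$ that are congruent modulo $2$. The midpoints
$$
 \mathbf a=\frac{\y+\z}2,\qquad \mathbf b=\frac{\x+\z}2,\qquad \mathbf c=\frac{\x+\y}2
$$
are distinct lattice points. Each is represented by a two-element subset of
$X$, so each lies in $K$ by~\eqref{eq:rigid}. Since
$$
 \{\x,\y,\z\}
 =\{\mathbf b+\mathbf c-\mathbf a,\ \mathbf a+\mathbf c-\mathbf b,\ \mathbf a+\mathbf b-\mathbf c\},
$$
the set $\{\mathbf a,\mathbf b,\mathbf c\}$ determines $\{\x,\y,\z\}$.
We thus have an injection from the congruent triples in $X$ to the
three-element subsets of $K$, which proves~\eqref{eq:triples}.

Every integer $m\ge0$ satisfies $m-2\le\binom m3$. Hence,
\begin{equation}\label{eq:count}
 |X|-2^{n+1}=\sum_{i=1}^{2^n}(m_i-2)\le\sum_{i=1}^{2^n}\binom{m_i}3\le\binom k3,
\end{equation}
and the bound on $c(n,k)$ follows from Lemma~\ref{lem:reduction}.
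\end{proof}

\subsection{Two constructions of rigid pairs}

We first show how to increase $n$ and $k$ in a given example.
The vertices of $P_n$ outside a coordinate subspace supply two points in
every new residue class, and a segment on the first coordinate axis
supplies the additional points of $K$.

\begin{lemma}\label{lem:extension}
Let $r\ge1$, and let $(X,K)$ be a rigid pair in $\Z^r$ with
$X\subseteq\{-1,0,1\}^r$ and $\zero,\e_1\in K$.
For all $n\ge r$ and $k\ge|K|$, we have
$$
 c(n,k)\ge|X\setminus K|+2^{n+1}-2^{r+1}+1.
$$
\end{lemma}
\begin{proof}
Identify $\Z^r$ with the span of $\e_1,\ldots,\e_r$ in $\Z^n$.
Put $\ell=k-|K|+2\ge2$ and
$D=\{\one_J:~J\subseteq[n],\ J\nsubseteq[r]\}$, and define
$$
\begin{aligned}
 X'&=X\cup D\cup(-D)\cup\{j\e_1:~2\le j\le\ell\},\\
 K'&=K\cup\{j\e_1:~2\le j\le\ell-1\}.
\end{aligned}
$$
Since $|D|=2^n-2^r$, we have $|K'|=k$ and
$|X'\setminus K'|=|X\setminus K|+2^{n+1}-2^{r+1}+1$.
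By Lemma~\ref{lem:reduction}, it remains to check that $(X',K')$ is rigid.
Let $S\subseteq X'$ represent $\z\in\Z^n\setminus K'$.

\textbf{Case 1: $z_j\ne0$ for some $j>r$.}
We have $|x_j|\le1$ on $X'$. Thus, $z_j=\pm1$, and (F1) gives $x_j=z_j$ on $S$.
It follows that $S\subseteq D$ or $S\subseteq-D$, and so $S=\{\z\}$ by (F2).

\textbf{Case 2: $\z\in\Z^r$ is not a nonnegative multiple of $\e_1$.}
There are $i\in[r]$ and $\varepsilon\in\{1,-1\}$ such that
$\varepsilon z_i\ge1$ and $(i,\varepsilon)\ne(1,1)$.
For such a choice, $\varepsilon x_i\le1$ holds on $X'$.
By (F1), we have $\varepsilon x_i=1$ on $S$.
This excludes from $S$ the points of $-\varepsilon D$ and the points $j\e_1$
with $j\ge2$, so $S\subseteq X\cup\varepsilon D$.
The linear form $\varepsilon\sum_{j>r}x_j$ vanishes on $X$ and at $\z$, and it
is positive on $\varepsilon D$. A second application of (F1) gives $S\subseteq X$.
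Since $\z\notin K$, the rigidity of $(X,K)$ yields $S=\{\z\}$.

\textbf{Case 3: $\z=j\e_1$ with $j\ge0$.}
As $\zero,\e_1\in K$ and $\z\notin K'$, we have $j\ge\ell$.
The point $\ell\e_1$ is the unique maximizer of $x_1$ on $X'$.
Hence, $S=\{\ell\e_1\}=\{\z\}$ by (F1).
\end{proof}

Equality in~\eqref{eq:count} requires every residue class to contain two or
three points, and every triple in $K$ to arise as a triple of midpoints.
We now take $K$ to be the vertex set of a unimodular simplex and meet these
requirements with one point missing.
That point is the vector $2\e_1$ added in Lemma~\ref{lem:extension}.

\begin{lemma}\label{lem:simplex}
For every $t\ge2$, there is a rigid pair $(X,K)$ in $\Z^{t-1}$ such that
$$
 X\subseteq\{-1,0,1\}^{t-1},\qquad K=\{\zero,\e_1,\ldots,\e_{t-1}\},\qquad
 |X|=2^t+\binom t3-1.
$$
\end{lemma}
\begin{proof}
We work in the hyperplane $H=\{\y\in\R^t:~y_1+\cdots+y_t=1\}$.
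The \emph{sign word} of a vector in $\{-1,0,1\}^t$ lists the signs of its
nonzero coordinates from left to right, and $(-+)^j$ denotes $j$ consecutive
copies of the word $-+$. Consider the following pairwise disjoint subsets of $H\cap\Z^t$:
$$
\begin{aligned}
 A&=\{\y\in\{-1,0,1\}^t:~\y\text{ has sign word }{+}({-}{+})^j\text{ for some }j\ge0\},\\
 B&=\{\y\in\{-1,0,1\}^t:~\y\text{ has sign word }({-}{+})^j{+}\text{ for some }j\ge1\},\\
 C&=\{\e_a+\e_b-\e_c:~1\le a<b<c\le t\},\\
 E&=\{2\e_t-\e_a:~1\le a<t\}.
\end{aligned}
$$
Every subset of $[t]$ of odd size supports exactly one vector of $A$.
If its size is at least $3$, it also supports exactly one vector of $B$.
Thus, $X_0=A\cup B\cup C\cup E$ satisfies
$$
 |X_0|=2^{t-1}+(2^{t-1}-t)+\binom t3+(t-1)=2^t+\binom t3-1.
$$
Let $K_0=\{\e_1,\ldots,\e_t\}\subseteq A$.
Deleting the last coordinate is an affine bijection from $H$ to $\R^{t-1}$
that maps $H\cap\Z^t$ onto $\Z^{t-1}$.
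It maps $K_0$ onto $K$ and $X_0$ into $\{-1,0,1\}^{t-1}$.
It therefore suffices to prove that $(X_0,K_0)$ is rigid in $\Z^t$.

For $0\le i\le t$, define the partial sum $p_i(\y)=y_1+\cdots+y_i$, so that
$p_0=0$ and $p_t=1$ on $H$. These partial sums determine $\y$, and they
behave as follows.
\begin{itemize}
\item If $\y\in A$, then $p_i(\y)\in\{0,1\}$ for all $i$.
\item If $\y\in B$ has its last nonzero coordinate in position $s$, then
$p_i(\y)\in\{-1,0\}$ for $i<s$ and $p_i(\y)=1$ for $i\ge s$.
\item If $\y\in C$, then $p_i(\y)\in\{0,1,2\}$ for all $i$.
\end{itemize}
Let $S\subseteq X_0$ represent $\z\in\Z^t\setminus K_0$. Then $\z\in H$, and
we prove $S=\{\z\}$ in three cases.

\textbf{Case 1: $S$ contains a point $2\e_t-\e_a$ of $E$.}
For $i<t$, we have $-1\le y_i\le1$ on $X_0$.
If also $i\ne a$, then the $i$th coordinate of $2\e_t-\e_a$ is zero, so
$-1<z_i<1$ and hence $z_i=0$.
In the same way, $-1\le z_a<1$.
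The value $z_a=0$ would give $\z=\e_t\in K_0$.
Therefore, $\z=2\e_t-\e_a$.
By (F1), every point of $S$ has $y_t=2$ and $y_a=-1$, and so $S=\{\z\}$.

\textbf{Case 2: $S$ is contained in one of $A$, $B$ and $C$.}
If $S\subseteq A$, then (F2) shows that every $p_i$ is constant on $S$, and so $S=\{\z\}$.

Suppose that $S\subseteq B$ or $S\subseteq C$.
Let $s$ be the largest position in which some point of $S$ has a nonzero coordinate.
The last nonzero coordinate of a vector is $1$ in $B$ and $-1$ in $C$.
Thus, the values of $y_s$ on $S$ lie in $\{0,1\}$ or in $\{-1,0\}$, respectively.
By (F2), all points of $S$ have their last nonzero coordinate in position $s$.
If $S\subseteq B$, then on $S$ we have $p_i\in\{-1,0\}$ for $i<s$ and $p_i=1$ for $i\ge s$.
If $S\subseteq C$, then on $S$ we have $y_s=-1$ and $y_i\in\{0,1\}$ for $i\ne s$.
In both situations, (F2) gives $S=\{\z\}$.

\textbf{Case 3: $S$ is an arbitrary subset of $A\cup B\cup C$.}
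We reduce to Case~2.
On $A\cup B\cup C$, all partial sums lie in $\{-1,0,1,2\}$.
The value $-1$ occurs only on $B$, and the value $2$ occurs only on $C$.
If $p_i(\z)\notin\{0,1\}$ for some $i$, then (F1) gives $S\subseteq B$ or $S\subseteq C$.

Suppose now that $p_i(\z)\in\{0,1\}$ for all $i$.
Since $\z\in H\setminus K_0$ is integral, it has a negative coordinate $z_u$.
Necessarily, $z_u=-1$, $p_{u-1}(\z)=1$ and $p_u(\z)=0$.
As $p_t(\z)=1$, there is also an index $s>u$ with $z_s=1$.
By (F1), every $\y\in S$ satisfies
\begin{equation}\label{eq:two-signs}
 y_u=-1\quad\text{and}\quad y_s=1.
\end{equation}
No vector of $C$ has a positive coordinate after a negative one, so $S\subseteq A\cup B$.
On $A\cup B$, we have $p_{u-1}\le1$, and (F1) gives $p_{u-1}=1$ on $S$.
A vector of $B$ with $p_{u-1}=1$ has its last nonzero coordinate in a position
at most $u-1$, which is incompatible with~\eqref{eq:two-signs}.
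Hence, $S\subseteq A$, and Case~2 applies.
\end{proof}

\begin{corollary}\label{cor:lower}
If $2\le t\le\min\{k,n+1\}$, then $c(n,k)\ge2^{n+1}+\binom t3-t$.
\end{corollary}
\begin{proof}
The pair in Lemma~\ref{lem:simplex} has $|K|=t$ and
$|X\setminus K|=2^t+\binom t3-t-1$.
Apply Lemma~\ref{lem:extension} to it with $r=t-1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact}(i), \ref{thm:exact}(ii) and \ref{thm:exact}(iii)}

For $n\ge k-1$, let $(X',K')$ be the rigid pair in $\Z^n$ obtained by applying
the construction of Lemma~\ref{lem:extension} to the pair of
Lemma~\ref{lem:simplex} with $t=k$.
It satisfies $|K'|=k$ and $|X'\setminus K'|=h(n,k)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(i)}]
The upper bound is Lemma~\ref{lem:triples}.
For $n\ge k-1$, Corollary~\ref{cor:lower} with $t=k$ gives the matching lower bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(ii)}]
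Let $X$ be the set of lattice points of the polytope, and let $K$ consist of
those that are not vertices. Then $(X,K)$ is rigid, and \eqref{eq:count}
gives $|X\setminus K|\le h(n,k)$.

To see that $\conv(X')$ attains the bound, we need only check that no point
of $K'$ is a vertex.
For $k=2$, the points $\zero$ and $\e_1$ lie strictly between the points
$-\e_1$ and $2\e_1$ of $X'$.
For $k\ge3$, use the coordinates on $H$ from Lemma~\ref{lem:simplex}.
For distinct $a,b,c\in[k]$, the vector $\e_a+\e_b-\e_c$ has sign word
${+}{-}{+}$, ${-}{+}{+}$ or ${+}{+}{-}$, and so it belongs to $X_0$.
Thus, $\e_a$ is the midpoint of the distinct points $\e_a+\e_b-\e_c$ and
$\e_a+\e_c-\e_b$ of $X_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(iii)}]
Write $h=h(n,k)$. For $i\ge2$, we have $h(n,i+1)-h(n,i)=\binom i2-1\ge0$.
Also, $c(n,0)=2^n$ and $c(n,1)=2^{n+1}-2$ are at most $h(n,2)$, where the
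second value is given by~\eqref{eq:known} for $n\ge2$ and is clear for $n=1$.
Together with part~(i), this shows that $c(n,i)\le h$ for $0\le i\le k$.

For every nonempty subfamily of $\mathcal F$ with at most $h$ members, choose
$k+1$ common lattice points. Let $Y$ be the finite set of all chosen points.
For each $F\in\mathcal F$, describe the polytope $\conv(F\cap Y)\subseteq F$
by finitely many linear inequalities.
Suppose that the members of $\mathcal F$ have at most $k$ lattice points in common.
Then the system formed by all these inequalities has exactly $i$ integer
solutions for some $i\le k$, and so does a subsystem of at most $h$ inequalities.
This subsystem involves at most $h$ of the polytopes.
These polytopes share at least $k+1$ points of $Y$, a contradiction.

For $n\ge k-1$, consider the $h$ sets $\conv(X'\setminus\{\bv\})$ with
$\bv\in X'\setminus K'$.
By rigidity, the set of lattice points of such a set is $X'\setminus\{\bv\}$.
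Hence, any $h-1$ of them have $k+1$ lattice points in common, while all $h$
of them have only $k$.
\end{proof}

We have not determined the full range in which the formula holds.

\begin{remark}
Let $k\ge2$. The equality $m-2=\binom m3$ holds for an integer $m\ge0$ only
when $m\in\{2,3\}$. By~\eqref{eq:count}, the equality $c(n,k)=h(n,k)$ therefore
requires exactly $\binom k3$ residue classes with three points. Consequently,
\begin{itemize}
\item equality holds if $k\le n+1$, by Theorem~\ref{thm:exact}(i);
\item equality also holds for $(n,k)=(2,4)$, by~\eqref{eq:known};
\item equality fails if $\binom k3>2^n$.
\end{itemize}
The gap between these ranges suggests the following.

\begin{question}
How fast does the largest $k$ with $c(n,k)=h(n,k)$ grow with $n$?
\end{question}
\end{remark}

\section{Proof of Theorem~\ref{thm:cubic}}\label{sec:cubic}

The set $K$ in Lemma~\ref{lem:simplex} is affinely independent, so that
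construction needs dimension $|K|-1$.
The next one has cubically many vertices in a dimension that is logarithmic in $|K|$.

\begin{lemma}\label{lem:three-blocks}
For every $a\ge1$, there is a rigid pair $(X,K)$ in $\Z^{3a}$ with
$X\subseteq\{-1,0,1\}^{3a}$ and $\zero,\e_1\in K$ such that
$$
 |K|=6\cdot2^a-5\quad\text{and}\quad|X\setminus K|=4(2^a-1)^3.
$$
\end{lemma}
\begin{proof}
Let $V_a$ be as in~\eqref{eq:Pn}, and define the \emph{sign} of
$\varepsilon\one_J\in V_a$ to be $\varepsilon\in\{1,-1\}$.
As in~\cite{LLSZ26}, the pair $(V_a\cup\{\zero\},\{\zero\})$ is rigid.
Indeed, if a subset of $V_a\cup\{\zero\}$ represents a nonzero lattice point,
then this point has a coordinate $\varepsilon\in\{1,-1\}$.
By (F1), the subset lies in $\{0,\varepsilon\}^a$, and by (F2) it is a singleton.

Write a point of $\Z^{3a}$ as $\x=(\x^{(1)},\x^{(2)},\x^{(3)})$ with three blocks in $\Z^a$.
Let
$$
\begin{aligned}
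 W&=\{\x\in V_a^3:~\text{the product of the signs of the three blocks is }1\},\\
 K&=\{\x\in(V_a\cup\{\zero\})^3:~\text{at most one block is nonzero}\},
\end{aligned}
$$
and put $X=W\cup K$.
Then $|W|=4(2^a-1)^3$, $|K|=6(2^a-1)+1$ and $\zero,\e_1\in K$.

Let $S\subseteq X$ represent $\z\in\Z^{3a}\setminus K$.
For $j\in[3]$, the $j$th blocks of the points of $S$ represent $\z^{(j)}$.
Hence, either $\z^{(j)}=\zero$, or $\z^{(j)}\in V_a$ and $\x^{(j)}=\z^{(j)}$ for all $\x\in S$.
Since $\z\notin K$, the second alternative holds for at least two values of $j$.
By symmetry, we may assume that it holds for $j=1,2$.
Every point of $S$ then has two nonzero blocks, so $S\subseteq W$.
The signs of the first two blocks determine the sign $\varepsilon$ of the third.
Thus, the third blocks of all points of $S$ lie in $\{0,\varepsilon\}^a$, and
they coincide by (F2). We conclude that $S=\{\z\}$.
\end{proof}

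\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cubic}}]
(i) Let $a$ be the largest integer with $3a\le n$ and $6\cdot2^a-5\le k$.
The assumptions $n\ge9$ and $k\ge43$ give $a\ge3$, so $2^a-1\ge\frac78\cdot2^a$.
Lemmas~\ref{lem:extension} and~\ref{lem:three-blocks} yield
$$
 c(n,k)-2^{n+1}\ge4(2^a-1)^3-2\cdot8^a
 \ge\left(\frac{343}{128}-2\right)8^a\ge\frac23\cdot8^a.
$$
By the maximality of $a$, we have $n\le3a+2$ or $k<12\cdot2^a$.
Accordingly, $8^a\ge2^n/4$ or $8^a>k^3/1728$, and part~(i) follows.

(ii) The upper bound follows from Lemma~\ref{lem:triples}.
If $43\le k\le2^{n/3}$, then $n\ge9$ and $k^3\le2^n$, so part~(i) gives
$c(n,k)-2^{n+1}\ge k^3/2592$.
If $5\le k\le42$, then the condition $k\le2^{n/3}$ forces $n\ge7$.
Corollary~\ref{cor:lower} with $t=5$ then gives
$$
 c(n,k)-2^{n+1}\ge5>\frac{42^3}{15000}\ge\frac{k^3}{15000}.
$$

(iii) Corollary~\ref{cor:lower} with $t=2$ and Lemma~\ref{lem:triples} give
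$$
 2^{n+1}-2\le c(n,k)\le2^{n+1}+\frac{k^3}6.
$$
Hence, $k/2^{n/3}\to0$ implies $c(n,k)/2^{n+1}\to1$.
Conversely, suppose that $k^3\ge\delta2^n$ for some $\delta>0$ and infinitely many $n$.
For all sufficiently large such $n$, part~(i) applies and gives
$$
 \frac{c(n,k)}{2^{n+1}}\ge1+\min\left\{\frac{\delta}{5184},\frac1{12}\right\}.
$$
The ratio therefore does not tend to $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

When $k$ is much larger than $2^{n/3}$, the residue classes may be large, and
the estimate $m-2\le\binom m3$ in~\eqref{eq:count} is wasteful.
We replace it by H\"older's inequality.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:linear}}]
Let $(X,K)$ be a rigid pair in $\Z^n$ with $|K|=k$.
With $m_i$ as in Lemma~\ref{lem:triples}, put $u_i=\max\{m_i-2,0\}$.
Then $u_i^3\le m_i(m_i-1)(m_i-2)$, and \eqref{eq:triples} gives
$\sum_iu_i^3\le6\binom k3\le k^3$. It follows that
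$$
 |X|-2^{n+1}\le\sum_{i=1}^{2^n}u_i
 \le(2^n)^{2/3}\left(\sum_{i=1}^{2^n}u_i^3\right)^{1/3}\le4^{n/3}k.
$$
Subtracting $k$ and applying Lemma~\ref{lem:reduction}, we obtain
$c(n,k)\le2^{n+1}+(4^{n/3}-1)k$.
This also proves the upper bound on the supremum.

For the lower bound, let $n\ge9$ and $k=\lceil8\cdot2^{n/3}\rceil$.
Then $64\le k\le9\cdot2^{n/3}$ and $k^3/2592>2^n/6$.
Theorem~\ref{thm:cubic}(i) now gives
$$
 \frac{c(n,k)-2^{n+1}}k\ge\frac{2^n}{6\cdot9\cdot2^{n/3}}=\frac{4^{n/3}}{54},
$$
as required.
\end{proof}

\end{document}
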